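\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}

\title{A greedy proof of Janzer's bound for the extremal number of subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer proved that the subdivision of $K_t$ has extremal number $O(n^{3/2-\frac{1}{4t-6}})$. We give a short, self-contained proof of this theorem and of his more general result. The proof uses only greedy choices and averaging. In particular, it does not pass to an almost-regular subgraph.
\end{abstract}

\section{Introduction}

We write $\ex(n,H)$ for the largest number of edges that an $n$-vertex graph can have without containing $H$ as a subgraph. The \emph{subdivision} of a graph $L$ is obtained by placing one new vertex on each edge of $L$. The original vertices are called its \emph{branch vertices}. Let $H_t$ denote the subdivision of $K_t$.

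A theorem of F\"uredi \cite{furedi}, later reproved by Alon, Krivelevich and Sudakov \cite{aks}, shows that $\ex(n,H_t)=O(n^{3/2})$. Conlon and Lee \cite{conlonlee} lowered the exponent to $3/2-1/6^t$, and Janzer \cite{janzer} then found a shorter argument giving a much better bound.

\begin{theorem}[Janzer] \label{complete}
For each fixed $t\geq 3$, we have $\ex(n,H_t)=O(n^{3/2-\frac{1}{4t-6}})$.
\end{theorem}

He deduced this from a result about a larger family of graphs. Given $s\geq 1$ and $t\geq 3$, let $L_{s,t}$ have vertices $1,\dots,s+t-1$, where $i<j$ are adjacent precisely when $i\leq t-1$. Denote its subdivision by $L'_{s,t}$.

\begin{theorem}[Janzer] \label{main}
For each fixed $s\geq 1$ and $t\geq 3$, we have $\ex(n,L'_{s,t})=O(n^{3/2-\frac{1}{4t-6}})$.
\end{theorem}

Theorem \ref{complete} is the case $s=1$. In this note we give a simpler proof of Theorem \ref{main}. It shows that, for every $n\geq 1$,
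\begin{equation} \label{explicit}
\ex(n,L'_{s,t})<2(s+t-1)^5\, n\,\big\lceil n^{\frac{1}{2t-3}}\big\rceil^{t-2}.
\end{equation}
This implies the theorem, since $1+\frac{t-2}{2t-3}=\frac32-\frac{1}{4t-6}$.

Two ideas are taken from \cite{janzer}, which in turn builds on \cite{conlonlee}. The first is to look inside a single neighbourhood for \emph{light} pairs, that is, pairs with few common neighbours. The second is to choose the branch vertices from a nested sequence of sets. Janzer begins by passing to an almost-regular subgraph, using a variant of a theorem of Erd\H os and Simonovits \cite{erdsim}. He then counts light pairs by convexity and Tur\'an's theorem, and uses the bound on the maximum degree to keep triples of branch vertices from having a common neighbour. The extensions of his method in \cite{cjl,longer} also work in almost-regular graphs.

The new point here is to fix a number $D$ in advance and to use only $D$ of the paths $xbv$ that extend any one edge $xb$. Large degrees then do no harm, so no regularisation is needed. Moreover, we only have to know that many edges have $D$ suitable extensions, and a greedy argument shows this without convexity or Tur\'an's theorem. Finally, we reserve disjoint sets of middle vertices $b$ for different branch vertices $x$, which removes the conditions on triples. The proof below relies on no earlier result.

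\section{Proof of Theorem \ref{main}}

Throughout, we put $k=t-1$ and $h=s+k$. Thus $L_{s,t}$ has $h$ vertices, and $L'_{s,t}$ is a subgraph of $H_h$. We write $N(v)$ for the neighbourhood of $v$. We shall prove the following statement.

\begin{theorem} \label{reduced}
Let $w$ be a positive integer, and let $G$ be a bipartite graph with non-empty parts $A$ and $B$, where $|B|\leq |A|$ and $|B|\leq w^{2k-1}$. If all vertices of $A$ have degree at least $h^5w^{k-1}$, then $G$ contains $L'_{s,t}$.
\end{theorem}

To deduce (\ref{explicit}), take $w=\lceil n^{1/(2k-1)}\rceil$ and $d=h^5w^{k-1}$. An $n$-vertex graph with at least $2dn$ edges has a bipartite subgraph with at least $dn$ edges. Repeatedly deleting vertices of degree less than $d$ from this subgraph removes fewer than $dn$ edges, so it leaves a non-empty bipartite graph of minimum degree at least $d$. Theorem \ref{reduced} applies to this graph, with $A$ the larger part.

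The only lemma we need finds a vertex $x$ that reaches many other vertices by paths of length two, with no middle vertex used too often.

\begin{lemma} \label{tree}
Let $r$ and $D$ be positive integers, and let $F$ be an $H_h$-free bipartite graph with non-empty parts $U$ and $W$. Suppose that all vertices of $U$ have degree at least $2r$, and that $r|U|\geq hD|W|$. Then there are a vertex $x\in U$, a set $R\subseteq N(x)$ of size $r$, a set $V\subseteq U\setminus\{x\}$ of size at least $rD/h^2$, and a map $\phi\colon V\to R$ that sends each vertex to one of its neighbours and takes each value at most $D$ times.
\end{lemma}

\begin{proof}
Call two distinct vertices of $U$ a \emph{light pair} if they have fewer than $h^2$ common neighbours. Any $h$ vertices of $U$ include a light pair. Otherwise we could greedily give their $\binom h2$ pairs distinct common neighbours and obtain a copy of $H_h$.

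Call an edge $xb$, with $x\in U$ and $b\in W$, \emph{rich} if $x$ forms a light pair with at least $D$ vertices of $N(b)$, and \emph{poor} otherwise. Each $b\in W$ lies in fewer than $hD$ poor edges. Indeed, suppose that $xb$ is poor for at least $hD$ vertices $x$. Pick one of them, discard it together with the at most $D-1$ others that form a light pair with it, and repeat. This yields $h$ vertices with no light pair, which is impossible.

There are therefore at most $hD|W|\leq r|U|$ poor edges. So some $x\in U$ lies in at most $r$ poor edges, and hence in at least $r$ rich ones. Let $R$ consist of $r$ vertices $b$ for which $xb$ is rich. For each $b\in R$, choose a set $S_b\subseteq N(b)$ of exactly $D$ vertices that form a light pair with $x$, and let $V=\bigcup_{b\in R}S_b$. If $v\in S_b$, then $b$ is a common neighbour of the light pair $x,v$. Thus each $v$ lies in fewer than $h^2$ of these sets, and $|V|\geq rD/h^2$. Finally, let $\phi(v)$ be any $b\in R$ with $v\in S_b$.
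\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
We may assume that $G$ is $H_h$-free. Put $r=h^4w^{k-1}$, so that all degrees in $A$ are at least $hr$. In rounds $i=1,\dots,h$ we choose a branch vertex $x_i\in U_{i-1}$ and a set of remaining candidates $U_i\subseteq U_{i-1}$, starting from $U_0=A$. Round $i$ has two steps.

\begin{itemize}
\item[(a)] If $i\leq k$, apply Lemma \ref{tree}, with $D=w^{k-i}$, to the subgraph induced by $U_{i-1}$ and $B\setminus(R_1\cup\dots\cup R_{i-1})$, and call its output $x_i,R_i,V_i,\phi_i$. If $i>k$, choose any $x_i\in U_{i-1}$ and put $V_i=U_{i-1}$.

\item[(b)] Obtain $U_i$ from $V_i$ by deleting every $v$ such that $\phi_\ell(v)=\phi_\ell(x_i)$ for some $\ell\leq\min(i-1,k)$.
\end{itemize}

The maps in (b) are defined on all of $U_{i-1}$, because $U_{i-1}\subseteq V_\ell$ for $\ell<i$. Each of them takes each value at most $w^{k-1}$ times, so (b) deletes at most $kw^{k-1}$ vertices. Also $x_i\notin U_i$: if $i\leq k$ then $x_i\notin V_i$, and if $i>k$ then $x_i$ is deleted in (b).

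We check that all the rounds can be carried out. Let $1\leq i\leq k$ and suppose that $|U_{i-1}|\geq |B|/w^{i-1}$, as is true for $i=1$. Each vertex of $U_{i-1}$ has at least $hr-(i-1)r\geq 2r$ neighbours outside $R_1\cup\dots\cup R_{i-1}$, and $r|U_{i-1}|\geq h^4w^{k-i}|B|\geq hD|B|$. So the lemma applies, and
\[
|U_i|\geq h^2w^{2k-1-i}-kw^{k-1}\geq sk\,w^{2k-1-i}\geq |B|/w^{i},
\]
where we used $i\leq k$ and $h^2-k\geq sk$. By induction, the first $k$ rounds succeed and $|U_k|\geq skw^{k-1}$. Each of the last $s$ rounds removes at most $kw^{k-1}$ candidates, so a candidate is available at the start of each of them.

We now have distinct vertices $x_1,\dots,x_h\in A$. For every edge $ij$ of $L_{s,t}$, where $i<j$ and $i\leq k$, the vertex $\phi_i(x_j)\in R_i$ is adjacent to both $x_i$ and $x_j$. These vertices of $B$ are all different. Indeed, the sets $R_1,\dots,R_k$ are disjoint by (a), and if $i<j<j'$, then $\phi_i(x_{j'})\neq\phi_i(x_j)$ because $x_{j'}$ survived step (b) of round $j$. Together with $x_1,\dots,x_h$, they form a copy of $L'_{s,t}$.
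\end{proof}

\end{document}
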